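\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\newcommand{\defining}[1]{\textbf{#1}}

\title[Minimality of the Grundmann--M\"oller formulas]
{Minimality of the Grundmann--M\"oller formulas in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Grundmann--M\"oller formula of degree $2s+1$ on the $n$-simplex
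is the unique cubature formula of that degree with the least number of nodes,
provided that $n \geq 10 s \log_2^2(2s)$ or $n \geq 2s^2+3s-1$.
In the same range the complete symmetric polynomial of degree $2s+1$ in $n+1$ variables
has Waring rank $\binom{n+s+1}{s}$ and a unique minimal decomposition.
The condition on $n$ is optimal up to a factor $O(\log^2 s)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $T_n = \{x \in \R_{\geq 0}^{n+1} \mid x_0 + \dotsb + x_n = 1\}$,
with its uniform probability measure $\mu$.
A \defining{cubature formula} of degree $d$ is an identity
\[
  \int_{T_n} f \, d\mu = \sum_{i=1}^N w_i f(z_i)
\]
that holds for all polynomials $f$ of degree at most $d$.
We allow the \defining{weights} $w_i$ to be any nonzero complex numbers,
and the \defining{nodes} $z_i$ to be any distinct complex points
of the hyperplane $x_0 + \dotsb + x_n = 1$.
Throughout the paper $d = 2s+1$ with $s \geq 1$.
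In 1978 Grundmann and M\"oller \cite{GM} found the formula
\begin{equation}\label{eq: GM}
  \int_{T_n} f \, d\mu
  = \sum_{j=0}^s \frac{(-1)^{s-j}\, n!\, (n+1+2j)^d}{4^s\, (s-j)!\, (n+s+j+1)!}
    \sum_{\substack{\beta \in \N^{n+1} \\ |\beta| = j}}
    f\left( \frac{2\beta_0+1}{n+1+2j}, \dotsc, \frac{2\beta_n+1}{n+1+2j} \right),
\end{equation}
which has degree $d$ and $\binom{n+s+1}{s}$ terms.
It has become a standard method of integration on simplices.
Whether any formula in high dimension uses fewer nodes is a question that goes back to \cite{GM}.
(The range in which minimality is conjectured, quoted here from memory, is $n \geq 2s$.)

The question has an algebraic counterpart.
The \defining{Waring rank} $r(F)$ of a form $F$ of degree $d$ is the least number of
$d$th powers of linear forms that add up to $F$.
If the shortest such sum is unique up to order, then $F$ is \defining{identifiable}.
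Let $h_d(y_0,\dotsc,y_n)$ be the complete symmetric polynomial,
the sum of all monomials of degree $d$.
The integral of $(x \cdot y)^d$ over $x \in T_n$ is a nonzero multiple of $h_d(y)$,
so a cubature formula with $N$ nodes shows $r(h_d) \leq N$.
Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} studied the rank of $h_d$
and also obtained the upper bound $\binom{n+s+1}{s}$.

The classical lower bound is $\binom{n+s}{s}$.
It is known as Stroud's bound for cubature \cite{Stroud}
and as the catalecticant bound for forms.
For degree $7$ and $n = 26$ it gives $3654$, while \eqref{eq: GM} has $4060$ nodes.
In general the gap is $\binom{n+s}{s-1}$.
For $s=1$ this is a single node, and minimality is classical.
There are refinements of the lower bound, due to M\"oller \cite{Moller} for cubature
and given by Koszul flattenings \cite{OO} for forms,
but to our knowledge they have not closed the gap in high dimension for any $s \geq 2$.
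One can also try to certify a given decomposition by the reshaped Kruskal criterion \cite{COV}.
With the splitting $d = s+s+1$ it reaches at most $(n-1)/2$ terms beyond the classical bound,
which is $3666$ in the example.

We close the gap in every odd degree once the dimension is at least
\[
  n_0(s) = \min\bigl\{\, 2s^2+3s-1,\ \ 10\, s \log_2^2(2s) \,\bigr\}.
\]

\begin{theorem}\label{thm: intro}
Let $n \geq n_0(s)$.
Every cubature formula of degree $2s+1$ on $T_n$ other than \eqref{eq: GM}
has more than $\binom{n+s+1}{s}$ nodes.
The form $h_{2s+1}(y_0,\dotsc,y_n)$ is identifiable, and $r(h_{2s+1}) = \binom{n+s+1}{s}$.
\end{theorem}

Some condition on $n$ is needed.
If $n < s$, then the nodes with $\beta = 0$ and $\beta = (1,\dotsc,1)$ coincide,
and the rank is less than $\binom{n+s+1}{s}$.
So $n_0(s)$ is within a factor $O(\log^2 s)$ of the true threshold.
We do not settle the dimensions $2s \leq n < n_0(s)$.

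Theorem~\ref{thm: intro} is a case of Theorem~\ref{thm: main},
which allows arbitrary coefficients on a projected lattice simplex.
That theorem also covers all Dirichlet measures and the elementary symmetric polynomials.
On the way we obtain a general criterion for identifiability (Corollary~\ref{cor: criterion}).
We also show that, for fixed $s$ and large $n$, a formula with positive weights
needs at least $\frac32 - o(1)$ times as many nodes as \eqref{eq: GM}.

Like \cite{BC,COV,AC}, we compare two decompositions through the Hilbert function of their union.
The new ingredient is a lower bound for the growth of this function in the middle degree,
which we derive from linear matrix factorizations.

Section~\ref{section: preparation} collects the lemmas,
Section~\ref{section: main results} proves the general theorems,
and Section~\ref{section: examples} applies them.

\section{Preparation}\label{section: preparation}

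\subsection{Relations and identifiability}

Points of $\PP^n$ will come with chosen representatives in $\C^{n+1}$.
For a finite set $X \subset \PP^n$, the \defining{Hilbert function} $H_X(k)$ is the dimension
of the space of functions on $X$ given by forms of degree $k$.
The \defining{excess} of $X$ is
\[
  \eps(X) = |X| - H_X(s).
\]
Thus $\eps(X) = 0$ means that $X$ imposes independent conditions on forms of degree $s$.

We say that $X$ \defining{carries a relation} if $X$ is nonempty and there are scalars $c_x$,
all nonzero, such that $\sum_{x \in X} c_x (x \cdot y)^d = 0$ as a polynomial in $y$.
Equivalently, $\sum_{x \in X} c_x f(x) = 0$ for all forms $f$ of degree $d$.
We call a finite set $Z \subset \PP^n$ \defining{rigid} if
\[
  |X \setminus Z| > |X \cap Z|
\]
for every $X$ that carries a relation.
None of these notions depends on the representatives.

\begin{lemma}\label{lemma: rigid}
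Let $Z$ be rigid, let $Z' \subseteq Z$, and let $F = \sum_{z \in Z'} c_z (z \cdot y)^d$
with all $c_z \neq 0$. Then $r(F) = |Z'|$ and $F$ is identifiable.
\end{lemma}

\begin{proof}
Suppose that $F$ has a different decomposition, on a set $W$ with $|W| \leq |Z'|$.
Subtract the two decompositions and let $X$ be the set of points whose coefficient is nonzero.
Then $X$ carries a relation, and
$|X \setminus Z| \leq |W \setminus Z'| \leq |Z' \setminus W| \leq |X \cap Z|$,
a contradiction.
\end{proof}

\subsection{Growth of Hilbert functions}

The following fact is known from the theory of generalized Clifford algebras and Ulrich modules;
see Backelin and Herzog \cite{BH}. We include the short proof.

\begin{lemma}\label{lemma: factorization}
For every form $f$ of degree $e \geq 1$ there is a square matrix $U$ of linear forms with $U^e = f I$.
\end{lemma}

\begin{proof}
If $f = \ell_1 \dotsm \ell_e$ is a product of linear forms, take the matrix of an $e$-cycle
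and replace its nonzero entries by $\ell_1,\dotsc,\ell_e$.
It remains to treat sums.
Suppose $U^e = fI$ and $U'^e = f'I$.
Let $\zeta$ be a primitive $e$th root of unity, and choose constant $e \times e$ matrices
with $B^e = B'^e = I$ and $B'B = \zeta BB'$.
The two summands of
\[
  U'' = U \otimes I \otimes B + I \otimes U' \otimes B'
\]
commute up to the factor $\zeta$.
The Gaussian binomial coefficients $\binom{e}{i}_\zeta$ vanish for $0 < i < e$,
so $U''^e = (f+f')I$.
\end{proof}

\begin{notation}\label{notation: D}
Given a finite set $X \subset \PP^n$, choose a linear form $\ell$ that vanishes at no point of $X$,
and choose the representatives with $\ell = 1$.
Let $D_k \subseteq \C^X$ be the space of functions given by forms of degree $k$.
Then $D_k \subseteq D_{k+1}$ and $\dim D_k = H_X(k)$.
\end{notation}

The quotients $D_{k+1}/D_k$ are graded pieces of the coordinate ring of $X$ modulo $\ell$.
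Derksen and Teitler \cite{DT} bound Waring rank by estimating the total length of this ring.
We need an estimate for one piece.

\begin{lemma}\label{lemma: growth}
For every form $f$ of degree $e \geq 1$ and every $k \geq 0$,
\[
  \dim (D_k + f D_k) - \dim D_k \leq e \bigl( H_X(k+1) - H_X(k) \bigr).
\]
\end{lemma}

\begin{proof}
Put $\delta = H_X(k+1) - H_X(k)$.
Let $U$ be as in Lemma~\ref{lemma: factorization}, of size $m \times m$.
It acts on $(\C^X)^m$ and sends $D_k^{\oplus m}$ into $D_{k+1}^{\oplus m}$.
Define
\[
  K_0 = D_k^{\oplus m}, \qquad K_i = \{ g \in K_{i-1} \mid U^i g \in D_k^{\oplus m} \}.
\]
If $g \in K_{i-1}$, then $U^i g \in D_{k+1}^{\oplus m}$.
So $K_i$ has codimension at most $m\delta$ in $K_{i-1}$,
and $K_e$ has codimension at most $em\delta$ in $K_0$.
Let $K = \{ g \in D_k \mid fg \in D_k \}$.
Since $U^e = fI$, we have $K_e \subseteq K^{\oplus m}$.
Hence $\dim D_k/K \leq e\delta$.
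Finally, multiplication by $f$ identifies $D_k/K$ with $(D_k + fD_k)/D_k$.
\end{proof}

\subsection{Projected lattice simplices}

Put $M = n+2$ and assume $M > 2s$. Let
\[
  \Gamma = \{ \beta = (\beta_0,\dotsc,\beta_{n+1}) \in \N^M \mid \beta_0 + \dotsb + \beta_{n+1} = s \}.
\]
We also write $\beta_j$ for the coordinate functions on $\C^M$,
and we put $t = (\beta_0 + \dotsb + \beta_{n+1})/s$.
So $t = 1$ on $\Gamma$.

A surjective linear map $\pi : \C^M \to \C^{n+1}$ is \defining{admissible} if its kernel
is spanned by a vector with no zero coordinate.
Equivalently, $\pi$ restricts to an isomorphism on every coordinate hyperplane.
Fix such a map.
A point of $\Gamma$ has at most $s$ nonzero coordinates,
so any two points of $\Gamma$ lie on a common coordinate hyperplane.
Hence $\pi$ maps $\Gamma$ injectively into $\PP^n$.
We identify a subset $Y \subseteq \Gamma$ with its image,
and $\eps(Y)$ always means the excess of that image.

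\begin{notation}
For $Y \subseteq \Gamma$, an index $j$, and an integer $b \geq 0$, let
\[
  Y^j = \{ \beta \in Y \mid \beta_j = 0 \}, \qquad
  Y_b = \{ \beta \in Y \mid \max\nolimits_i \beta_i \leq b \}, \qquad
  Y^j_b = Y^j \cap Y_b .
\]
We also put $\rho = s/(M-s) < 1$ and $L = \log_2(2s)$.
\end{notation}

Counting zero coordinates gives
\begin{equation}\label{eq: average}
  \max_j |Y^j| \geq \frac{M-s}{M}\, |Y| = \frac{|Y|}{1+\rho}
  \qquad \text{for all } Y \subseteq \Gamma.
\end{equation}

\begin{lemma}\label{lemma: facets}
Let $Y \subseteq \Gamma$.
\begin{enumerate}
\item We have $\eps(Y^j) = 0$ for all $j$, and $\eps(Y) \leq \frac{s}{M} |Y|$.
\item The set $\Gamma^j_b \subset \PP^n$ is the common zero locus of some forms of degree $b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma \in \Gamma$, the form $\prod_i \prod_{0 \leq c < \gamma_i} (\beta_i - ct)$
has degree $s$, and $\gamma$ is the only point of $\Gamma$ at which it is nonzero.
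So every function on $\Gamma$ is given by a form of degree $s$ on $\C^M$.
Since $\pi$ is an isomorphism on the hyperplane $\beta_j = 0$, we get $\eps(Y^j) = 0$.
Then $H_Y(s) \geq |Y^j|$ for all $j$, and \eqref{eq: average} completes the proof of (1).

For (2), consider the forms $\prod_{c=0}^b (\beta_i - ct)$, $0 \leq i \leq n+1$,
on the hyperplane $\beta_j = 0$.
Their only common zero with $t = 0$ is the origin,
and their common zeros with $t = 1$ are the points of $\Gamma^j_b$.
Transport these forms to $\PP^n$ by $\pi$.
\end{proof}

Lemma~\ref{lemma: facets} suffices for the quadratic term in $n_0(s)$.
The other term requires two more lemmas, which involve $Y$ before it is projected.
For nonempty $Y \subseteq \Gamma$, let $P_k \subseteq \C^Y$ be the space of functions
given by forms of degree $k$ on $\C^M$.
As $t = 1$ on $Y$, these are also the functions given by polynomials of degree at most $k$.
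We have just seen that $P_s = \C^Y$. Put
\[
  \Delta_a = \dim P_{s-a} - \dim P_{s-a-1}, \qquad 0 \leq a < s.
\]

\begin{lemma}\label{lemma: excess}
For nonempty $Y \subseteq \Gamma$ we have
$\displaystyle \eps(Y) \leq \frac{\rho}{1-\rho} \sum_{a=0}^{s-1} \rho^a \Delta_a$.
\end{lemma}

\begin{proof}
Let $Q_k \subseteq P_k$ be the space of functions $f \circ \pi$,
where $f$ is a form of degree $k$ on $\C^{n+1}$.
Put $q_k = \dim P_k - \dim Q_k$, so that $q_0 = 0$ and $q_s = \eps(Y)$.
We take orthogonal complements with respect to the standard bilinear form on $\C^Y$.

Fix $1 \leq k \leq s$ and write $Q_k^\perp = P_k^\perp \oplus E$. Then $\dim E = q_k$.
Multiplication by $\beta_j$ is injective on $E$.
Indeed, if $g \in E$ and $\beta_j g = 0$, then $g$ is supported on $Y^j$.
The spaces $P_k$ and $Q_k$ have the same restriction to $Y^j$,
so $g \in P_k^\perp$ and $g = 0$.

Order the points of $Y$, and call the first point at which a nonzero function does not vanish
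its leading point.
The nonzero elements of a subspace of dimension $m$ have exactly $m$ different leading points.
So each of the $M$ subspaces $\beta_j E$ of the span $P_1 E$ has $q_k$ leading points,
and these points have nonzero $j$th coordinate.
A point can occur in this way for at most $s$ values of $j$. Therefore
\[
  M q_k \leq s \dim P_1 E .
\]
Admissibility gives $P_1 = Q_1 + \C \beta_0$, and clearly $Q_1 E \subseteq Q_{k-1}^\perp$.
Hence $\dim P_1 E \leq q_k + \dim Q_{k-1}^\perp$, and so
\[
  q_k \leq \rho \dim Q_{k-1}^\perp = \rho \bigl( q_{k-1} + |Y| - \dim P_{k-1} \bigr).
\]
By induction,
\[
  q_s \leq \sum_{i=1}^s \rho^i \bigl( |Y| - \dim P_{s-i} \bigr)
      = \sum_{i=1}^s \rho^i (\Delta_0 + \dotsb + \Delta_{i-1}).
\]
The coefficient of $\Delta_a$ on the right is at most $\rho^{a+1}/(1-\rho)$.
\end{proof}

The next lemma says that $\Delta_a$ can be large only if $Y$ has many points with small coordinates.
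Its first step matches points with standard monomials, in the spirit of \cite{CM}.

\begin{lemma}\label{lemma: counting}
Let $Y \subseteq \Gamma$ be nonempty, and suppose that $|Y_b| \leq \kappa (b+1)$
for all integers $b \geq 0$.
Then $\Delta_a \leq \kappa L (4L + 2a)$ for $0 \leq a < s$.
\end{lemma}

\begin{proof}
Fix a monomial order that refines total degree.
Let $\cO \subset \N^M$ be the set of exponents of the standard monomials
for the ideal of the affine set $Y \subset \C^M$.
Then $\cO$ is closed downward in the coordinatewise order, and
$T = \{ \gamma \in \cO \mid |\gamma| = s-a \}$ has $\Delta_a$ elements.

Because $\cO$ is closed downward, the polynomials $\prod_i \binom{\beta_i}{\gamma_i}$,
$\gamma \in \cO$, have the same span as the standard monomials.
So the matrix of their values on $Y$ is invertible.
A nonzero term of its determinant gives a bijection $\phi : \cO \to Y$
with $\phi(\gamma) \geq \gamma$ coordinatewise.
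Since $|\phi(\gamma)| = s$, no coordinate of $\phi(\gamma)$ exceeds $\max_i \gamma_i + s - |\gamma|$.
Thus
\begin{equation}\label{eq: standard}
  \#\{ \gamma \in \cO \mid \max\nolimits_i \gamma_i + s - |\gamma| \leq b \} \leq \kappa (b+1).
\end{equation}

For each $w \in \{1,2,4,\dotsc\}$ with $w \leq s$, let
$T_w = \{ \gamma \in T \mid w \leq \max_i \gamma_i < 2w \}$.
There are at most $L$ such values of $w$, and the sets $T_w$ partition $T$.
Fix $w$, an integer $0 \leq \tau < w$, and an ordering of the $M$ indices.
For $\gamma \in T_w$ let $i(\gamma)$ be the first index $i$ with $\gamma_i > \tau$.
Writing $\mathbf{e}_i$ for the unit vectors, consider the elements
\[
  \gamma' = \gamma - c\, \mathbf{e}_{i(\gamma)} \in \cO,
  \qquad \gamma \in T_w, \quad 0 \leq c < \gamma_{i(\gamma)} - \tau .
\]
They are pairwise distinct, because $c = s-a-|\gamma'|$
and $i(\gamma)$ is still the first index with $\gamma'_i > \tau$.
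They all satisfy $\max_i \gamma'_i + s - |\gamma'| \leq 4w + a - 1$.
By \eqref{eq: standard},
\[
  \sum_{\gamma \in T_w} (\gamma_{i(\gamma)} - \tau) \leq \kappa (4w + a).
\]

Now average over all orderings of the indices.
With $u_\gamma(\tau) = \sum_i \max(\gamma_i - \tau, 0)$,
the average of $\gamma_{i(\gamma)} - \tau$ is
\[
  m_\gamma(\tau) = \frac{u_\gamma(\tau)}{\#\{ i \mid \gamma_i > \tau \}}
                 = \frac{u_\gamma(\tau)}{u_\gamma(\tau) - u_\gamma(\tau+1)} .
\]
The number $1/m_\gamma(\tau)$ is at most the sum of $1/v$ over the integers $v$ with
$u_\gamma(\tau+1) < v \leq u_\gamma(\tau)$. Since $u_\gamma(0) \leq s$, we get
\[
  \sum_{\tau=0}^{w-1} \frac{1}{m_\gamma(\tau)} \leq 1 + \frac12 + \dotsb + \frac1s \leq L .
\]
By the Cauchy--Schwarz inequality, $\sum_{\tau=0}^{w-1} m_\gamma(\tau) \geq w^2/L$.
Summing the averaged inequalities over $\tau$ gives $|T_w|\, w^2/L \leq w \kappa (4w+a)$,
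that is, $|T_w| \leq \kappa L (4 + a/w)$.
The sum over $w$ is at most $\kappa L (4L + 2a)$.
\end{proof}

\section{Main Results}\label{section: main results}

We begin with a statement about arbitrary sets of points.
It is well known that a set $X$ carrying a relation has at least $2H_X(s)$ elements.
The first theorem adds a term to this bound.

\begin{theorem}\label{thm: relation}
Suppose that $X \subset \PP^n$ carries a relation.
Let $A \subseteq X$ satisfy $\eps(A) = 0$, and suppose that $A$ is the intersection of $X$
with the common zero locus of some forms of degree $e \geq 1$. Then
\[
  |X| \geq 2 H_X(s) + \frac{|A|}{e}.
\]
\end{theorem}

\begin{proof}
We use Notation~\ref{notation: D}. Let $c_x$ be the coefficients of the relation.
The bilinear form $\langle g, g' \rangle = \sum_x c_x g(x) g'(x)$ on $\C^X$ is nondegenerate,
and $\langle D_s, D_{s+1} \rangle = 0$. Hence
\begin{equation}\label{eq: duality}
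  |X| \geq H_X(s) + H_X(s+1).
\end{equation}

A general linear combination $f$ of the given forms vanishes on $A$ and at no other point of $X$.
We claim that multiplication by $f$ is injective on $D_s$.
If $g \in D_s$ and $fg = 0$, then $g$ is supported on $A$.
Also $\langle g, D_s \rangle = 0$, since $D_s \subseteq D_{s+1}$.
The restriction map $D_s \to \C^A$ is onto because $\eps(A) = 0$.
It follows that $g = 0$.

The restriction map $D_s + fD_s \to \C^A$ is onto, and its kernel contains $fD_s$.
By the claim, $\dim(D_s + fD_s) \geq |A| + \dim D_s$.
Lemma~\ref{lemma: growth} now gives $H_X(s+1) - H_X(s) \geq |A|/e$.
Substitute this in \eqref{eq: duality}.
\end{proof}

\begin{remark}
Equality holds when $X$ consists of $2s+3$ collinear points and $|A| = e = s+1$.
\end{remark}

If a set $Z$ is not rigid, then some $X$ that carries a relation has $|X| \leq 2|Y|$,
where $Y = X \cap Z$. In this situation $Y$ is nonempty and $|X| - 2H_X(s) \leq 2\eps(Y)$.
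So for all $A$ and $e$ as in Theorem~\ref{thm: relation},
\begin{equation}\label{eq: key}
  |A| \leq 2e\, \eps(Y).
\end{equation}

\begin{cor}\label{cor: criterion}
Let $Z \subset \PP^n$ be a finite set such that $\eps(Y) < |Y|/(2s+3)$
for every nonempty $Y \subseteq Z$. Then $Z$ is rigid.
\end{cor}

\begin{proof}
Suppose not, and take $X$ and $Y$ as above.
Choose $A \subseteq Y$ with $\eps(A) = 0$ and $|A| = |Y| - \eps(Y)$.
We check that $A$ is cut out by forms of degree $s+1$.
Given $z \notin A$, choose a form $g$ of degree $s+1$ with $g(z) \neq 0$,
and a linear form $u$ that vanishes at $z$ and at no point of $A$.
There is a form $g'$ of degree $s$ with $ug' = g$ on $A$.
Then $g - ug'$ vanishes on $A$ and not at $z$.

Now \eqref{eq: key} gives $|Y| - \eps(Y) \leq 2(s+1) \eps(Y)$, contrary to the hypothesis.
\end{proof}

\begin{remark}
If every subset of $Z$ with at most $\binom{n+s}{s}$ points has excess zero,
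then the corollary applies whenever $|Z| < \bigl(1 + \frac{1}{2s+2}\bigr) \binom{n+s}{s}$.
For fixed $s$ this exceeds the catalecticant bound by a constant factor.
\end{remark}

For projected lattice simplices we can apply \eqref{eq: key} in all degrees $e$ at once.

\begin{theorem}\label{thm: main}
Let $n \geq n_0(s)$ and let $\pi : \C^{n+2} \to \C^{n+1}$ be admissible.
Then $\pi(\Gamma)$ is rigid.
Consequently, for all scalars $c_\beta$ the form
\[
  F = \sum_{\beta \in \Gamma} c_\beta \, (\pi(\beta) \cdot y)^{2s+1}
\]
is identifiable, and $r(F)$ is the number of nonzero $c_\beta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma: rigid} it is enough to prove rigidity.
If $n \geq 2s^2+3s-1$, then $s/M < 1/(2s+3)$,
and the result follows from Lemma~\ref{lemma: facets}(1) and Corollary~\ref{cor: criterion}.
This covers $s = 1$, since $n_0(1) = 4$.
So we may assume that $s \geq 2$ and $M \geq 10 s L^2$.
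Then $L \geq 2$ and $M \geq 40 s$.

Suppose that $\pi(\Gamma)$ is not rigid.
Take $X$ and $Y = X \cap \pi(\Gamma)$ as in \eqref{eq: key}, and write $\eps = \eps(Y)$.
By Lemma~\ref{lemma: facets}, the set $A = Y^j_b = X \cap \Gamma^j_b$ satisfies the hypotheses
of Theorem~\ref{thm: relation} with $e = b+1$.
Hence $|Y^j_b| \leq 2(b+1)\eps$ for all $j$ and $b$.
Applying \eqref{eq: average} to $Y_b$, we find
\[
  |Y_b| \leq \kappa (b+1), \qquad \kappa = 2(1+\rho)\eps .
\]
In particular $\eps > 0$, because $Y_s = Y$ is nonempty.
Lemmas~\ref{lemma: excess} and~\ref{lemma: counting} now give
\[
  \eps \leq \frac{\rho}{1-\rho} \sum_{a \geq 0} \rho^a \kappa L (4L + 2a)
       = 2 \eps L \, \frac{\rho(1+\rho)}{(1-\rho)^2} \left( 4L + \frac{2\rho}{1-\rho} \right).
\]
From $M \geq 40 s$ and $L \geq 2$ we get
\[
  \frac{\rho(1+\rho)}{(1-\rho)^2} = \frac{Ms}{(M-2s)^2} \leq \left(\frac{20}{19}\right)^2 \frac{s}{M},
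  \qquad
  \frac{2\rho}{1-\rho} = \frac{2s}{M-2s} \leq \frac{L}{38}.
\]
Dividing by $\eps$, we conclude that
\[
  1 \leq 2 \left(\frac{20}{19}\right)^2 \left(4 + \frac{1}{38}\right) \frac{sL^2}{M}
    < \frac{9 s L^2}{M}.
\]
This contradicts $M \geq 10 s L^2$.
\end{proof}

\section{Examples}\label{section: examples}

The examples rest on a version of \eqref{eq: GM} with parameters.
For $\alpha \in \C^{n+1}$ put $\sigma = \alpha_0 + \dotsb + \alpha_n$,
and let $h_{d,\alpha}$ be the part of degree $d$ of $\prod_i (1-y_i)^{-\alpha_i}$.
Write $(c)_k = c(c+1) \dotsm (c+k-1)$.
For $\alpha = (1,\dotsc,1)$ the next identity is the one in \cite{GM}.

\begin{lemma}\label{lemma: identity}
For all $\alpha$,
\[
  4^s\, d!\; h_{d,\alpha}(y) = \sum_{\substack{\beta \in \N^{n+1} \\ |\beta| \leq s}}
  (-1)^{s-|\beta|} \binom{\sigma+2s}{s-|\beta|}
  \left( \prod_{i=0}^n \frac{(\alpha_i)_{\beta_i}}{\beta_i!} \right)
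  \bigl( (2\beta + \alpha) \cdot y \bigr)^d .
\]
\end{lemma}

\begin{proof}
Put $u = (1+z)/(1-z)$. As formal power series in $z$ and $y$,
\begin{align*}
  \sum_{\beta \in \N^{n+1}} z^{|\beta|} e^{(2\beta+\alpha) \cdot y}
    \prod_i \frac{(\alpha_i)_{\beta_i}}{\beta_i!}
  &= \prod_i (e^{-y_i} - z e^{y_i})^{-\alpha_i} \\
  &= (1-z)^{-\sigma} \prod_i (\cosh y_i - u \sinh y_i)^{-\alpha_i}.
\end{align*}
Let $G(z)$ be the part of degree $d$ in $y$.
The last product does not change when $y$ and $u$ both change sign.
So its part of degree $d$ in $y$ is an odd polynomial in $u$.
This polynomial has degree at most $d$, and its coefficient of $u^d$ is $h_{d,\alpha}$.
Thus
\[
  (1-z)^{\sigma} G(z) = u R(w), \qquad w = u^2 - 1 = \frac{4z}{(1-z)^2},
\]
where $R$ is a polynomial whose coefficient of $w^s$ is $h_{d,\alpha}$.
Since $u^{-1}\, dw = 4(1-z)^{-2}\, dz$, we have
\[
  h_{d,\alpha} = \Res_{w=0} \frac{R(w)\, dw}{w^{s+1}}
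  = 4^{-s} \Res_{z=0} \frac{(1-z)^{\sigma+2s}\, G(z)\, dz}{z^{s+1}} .
\]
Expanding the right side gives the identity.
\end{proof}

Appending the coordinate $\beta_{n+1} = s - |\beta|$ identifies the index set of this sum with $\Gamma$.
Then $2\beta + \alpha$ is the image of $\beta$ under the linear map
\[
  \pi_\alpha = (2\beta_0 + \alpha_0 t, \dotsc, 2\beta_n + \alpha_n t) : \C^{n+2} \to \C^{n+1}.
\]
This map is onto, and its kernel is spanned by $(-\alpha_0,\dotsc,-\alpha_n,\, \sigma+2s)$.
So $\pi_\alpha$ is admissible if all $\alpha_i$ and $\sigma+2s$ are nonzero.

\begin{example}
Let all $\alpha_i$ be positive real numbers, and let $n \geq n_0(s)$.
Then $\pi_\alpha$ is admissible and every coefficient in Lemma~\ref{lemma: identity} is nonzero.
By Theorem~\ref{thm: main}, the form $h_{d,\alpha}$ is identifiable and
\[
  r(h_{d,\alpha}) = \binom{n+s+1}{s}.
\]

Let $\mu_\alpha$ be the Dirichlet probability measure on $T_n$,
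with density proportional to $\prod_i x_i^{\alpha_i - 1}$.
The integral of a monomial $x^\gamma$ is $\prod_i (\alpha_i)_{\gamma_i} / (\sigma)_{|\gamma|}$, so
\[
  \int_{T_n} (x \cdot y)^d \, d\mu_\alpha(x) = \frac{d!}{(\sigma)_d}\, h_{d,\alpha}(y).
\]
On the hyperplane $\sum x_i = 1$, the functions $x \mapsto (x \cdot y)^d$
span the polynomials of degree at most $d$.
So nodes $z_i$ and weights $w_i$ give a cubature formula of degree $d$ for $\mu_\alpha$
if and only if $\sum_i w_i (z_i \cdot y)^d = d!\, h_{d,\alpha}(y)/(\sigma)_d$.
Hence $\mu_\alpha$ has exactly one formula of degree $d$ with at most $\binom{n+s+1}{s}$ nodes.
Its nodes are the points $(2\beta+\alpha)/(2|\beta|+\sigma)$ with $|\beta| \leq s$.

For $\alpha = (1,\dotsc,1)$ we have $\mu_\alpha = \mu$ and $h_{d,\alpha} = h_d$,
and the formula is \eqref{eq: GM}. This proves Theorem~\ref{thm: intro}.
Table~\ref{table: bounds} shows the first dimension covered in each low degree.

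\begin{table}[htb]
\begin{tabular}{l rrrr}
\toprule
Degree $2s+1$                           & $3$ &   $5$ &    $7$ &      $9$ \\
Dimension $n = n_0(s)$                  & $4$ &  $13$ &   $26$ &     $43$ \\
\midrule
Stroud's lower bound                    & $5$ & $105$ & $3654$ & $178365$ \\
Limit of reshaped Kruskal, $(s,s,1)$    & $6$ & $111$ & $3666$ & $178386$ \\
\midrule
Exact value, Theorem~\ref{thm: intro}   & $6$ & $120$ & $4060$ & $194580$ \\
\bottomrule
\end{tabular}
\caption{Least number of nodes on $T_n$, and rank of $h_{2s+1}$}\label{table: bounds}
\end{table}
\end{example}

\begin{example}
Let $\alpha = (-1,\dotsc,-1)$ and $n \geq n_0(s)$.
Then $-h_{d,\alpha}$ is the elementary symmetric polynomial $e_d(y_0,\dotsc,y_n)$.
The number $\sigma + 2s = 2s-n-1$ is negative, so $\pi_\alpha$ is admissible.
The coefficient of $\beta$ in Lemma~\ref{lemma: identity} is nonzero
exactly when $\beta_0,\dotsc,\beta_n \leq 1$.
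Theorem~\ref{thm: main} recovers, in this range, Lee's formula \cite{Lee}
\[
  r(e_{2s+1}) = \sum_{j=0}^s \binom{n+1}{j},
\]
and shows in addition that $e_{2s+1}$ is identifiable.
\end{example}

\begin{example}
Let $n \geq 2s$, and consider a cubature formula of degree $2s+1$ for $\mu$
with $N$ nodes and positive weights.
It differs from \eqref{eq: GM}, which has negative weights.
So the support $X$ of the difference carries a relation, and $|X| \leq N + \binom{n+s+1}{s}$.

The set $\Gamma^{n+1}_1$ consists of $\binom{n+1}{s}$ nodes of \eqref{eq: GM},
each of weight $4^{-s}\, n!\, (n+d)^d/(n+d)! \geq 4^{-s}$.
The positive weights add up to $1$,
so at most $4^s$ of these nodes have the same weight in both formulas.
Hence $A = X \cap \Gamma^{n+1}_1$ has at least $\binom{n+1}{s} - 4^s$ elements.
By Lemma~\ref{lemma: facets}, Theorem~\ref{thm: relation} applies with $e = 2$.
Since $H_X(s) \geq |A|$, we obtain
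\[
  N \geq \frac52 \left( \binom{n+1}{s} - 4^s \right) - \binom{n+s+1}{s}.
\]
For fixed $s$ and $n \to \infty$, the right side is $\bigl(\frac32 - o(1)\bigr) \binom{n+s+1}{s}$.
So positive formulas on the simplex cannot attain Stroud's bound even asymptotically.
For constructions of positive formulas in high dimension, see \cite{Kuperberg}.
\end{example}

\end{document}
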